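\documentclass[a4paper,12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{step}[thm]{Step}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Lo}{\operatorname{Locus}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ph}{\varphi}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}_1}
\newcommand{\Nd}{\mathcal{N}^1}
\newcommand{\Rays}{\mathcal{R}}

\title[Singular Fano varieties without small contractions]{Lefschetz defect and Picard number of singular Fano varieties without small contractions}
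\author{Claude}
\date{Autonomous unpublished manuscript}

\calclayout

\begin{document}

\maketitle

\section{Introduction}
\noindent
Mori and Mukai \cite{morimukai} showed that a smooth complex Fano $3$-fold has Picard number $\rho\leq 10$, and that it is the product of a del Pezzo surface with $\pr^1$ when $\rho\geq 6$. The Fano varieties produced by the Minimal Model Program are singular, and usually not Gorenstein. They are far from being classified, and even for terminal $3$-folds the largest possible Picard number is not known.

Nikulin \cite{nikulin} attacked this problem with methods from the theory of hyperbolic reflection groups. He proved that $\rho\leq 7$ for a $\Q$-factorial terminal Fano $3$-fold which has no small contraction, and no contraction onto a curve or a surface. Here we find the sharp bound for all such $3$-folds without small contractions. It is a consequence of a structure theorem which holds in every dimension, and for a wider class of singularities.

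The relevant invariant is due to Casagrande \cite{codim}. For a closed subset $Z$ of a projective variety $X$, let $\N(Z,X)$ be the span of the classes of the curves of $Z$, inside the space $\N(X)$ of numerical classes of real one-cycles. The \emph{Lefschetz defect} of $X$ is
$$\delta_X:=\max_D\delta(D),\qquad\text{where }\ \delta(D):=\codim\N(D,X)$$
and $D$ runs over the prime divisors of $X$. If $X$ is a Fano manifold, then $\delta_X\leq 8$, and $X$ has a del Pezzo surface as a direct factor when $\delta_X\geq 4$ \cite[Th.~1.1]{codim}. Della Noce \cite{gloria} extended the bound to $\Q$-factorial Gorenstein Fano varieties with canonical singularities and finitely many non-terminal points; in her setting $\delta_X\geq 4$ gives a finite morphism onto a product, and in dimension $3$ one gets $\rho_X\leq 10$. Both proofs use that curves have integral anticanonical degree; see \cite{survey} for an account of the method and of its limits.

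We make no assumption on the Gorenstein index. Two terminal $3$-folds illustrate what changes. The first one belongs to the classification of Bayle and Sano; we do not know a reference for the second one.

\begin{example}[\cite{bayle,sano}]\label{e1}
Let $\Phi$ be a smooth del Pezzo surface of degree $2$ having an involution with four isolated fixed points and no fixed curve. The quotient $X$ of $\Phi\times\pr^1$ by a diagonal involution is a $\Q$-factorial terminal Fano $3$-fold with $\rho_X=6$ and $\delta_X=4$. It has no small contraction, and it is not a product (see \S\ref{first}).
\end{example}

\begin{example}\label{e2}
Let $\ell$ be a line in a smooth quartic del Pezzo surface $\Phi$. Blow up $\Phi\times\pr^1$ along $\ell\times\{0\}$, and flop the transforms of the five lines of $\Phi\times\{0\}$ which meet $\ell\times\{0\}$. The transform of $\Phi\times\{0\}$ can then be contracted to a point. The result is a $\Q$-factorial Fano $3$-fold $X$ with $\rho_X=7$, whose only singularity is a point of type $\frac12(1,1,1)$ (see \S\ref{second}).
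\end{example}

We say that a Fano variety is \emph{without small contractions} if the contraction of each of its extremal rays is divisorial or of fiber type. For $\Q$-factorial log terminal Fano varieties, this means that every movable divisor is nef.

\begin{thm}\label{main}
Let $X$ be a $\Q$-factorial log terminal Fano variety of dimension $n\geq 3$, without small contractions. Assume that $X$ has canonical singularities in codimension $2$. Then:
\begin{enumerate}[$(a)$]
\item $\delta_X\leq 8$;
\item if $\delta_X\geq 4$, there are contractions $g\colon X\to S$ and $h\colon X\to T$, with $\dim S=2$ and $\dim T=n-2$, such that $(g,h)\colon X\to S\times T$ is finite, $\rho_S=\delta_X+1$, and $\rho_X=\rho_S+\rho_T$;
\item if $\delta_X\geq 5$ and $X$ is smooth in codimension $2$, then $X\cong S\times T$ and $S$ is a smooth del Pezzo surface.
\end{enumerate}
\end{thm}

The condition in codimension $2$ cannot be dropped: log del Pezzo surfaces have unbounded Picard number, and their products with $\pr^1$ are without small contractions. By Example \ref{e1}, the value $5$ in $(c)$ cannot be lowered to the value $4$ of the smooth case.

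In dimension $3$ the Lefschetz defect controls the Picard number, and we obtain the following.

\begin{corollary}\label{dim3}
Let $X$ be a $\Q$-factorial log terminal Fano $3$-fold, without small contractions, and with at most finitely many non-canonical points. Then $\rho_X\leq 10$. Moreover:
\begin{enumerate}[$(i)$]
\item if $\rho_X\geq 6$, then $X$ has contractions onto a surface $S$ and onto $\pr^1$, which induce a finite morphism $X\to S\times\pr^1$;
\item if $\rho_X\geq 7$ and $X$ has isolated singularities, then $X$ is the product of a smooth del Pezzo surface with $\pr^1$.
\end{enumerate}
\end{corollary}

The bound $10$ is attained by a product. The corollary covers terminal, canonical, and arbitrary isolated log terminal singularities. Under Nikulin's assumptions, $(i)$ replaces his bound $7$ by $5$. Examples \ref{e1} and \ref{e2} show that $(ii)$ fails for $\rho_X=6$, and also for $\rho_X=7$ when small contractions are allowed. We do not decide whether $\rho_X\leq 10$ holds for terminal Fano $3$-folds which have a small contraction.

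\medskip

The proof of Theorem \ref{main} starts, as in \cite{codim}, from a prime divisor $D$ of maximal defect and a Minimal Model Program for $-D$. The aim of this program, namely to find many disjoint exceptional divisors meeting $D$, and the dimension count of Step \ref{hyperplane}, are taken from that paper. In place of the integrality of degrees, we use that every variety in the program is the target of a morphism from $X$, and we study this morphism on a transversal Du Val surface.

We then find a subspace $L\subset\N(X)$ such that every extremal ray of $X$ either lies in $L$, or is of one special divisorial type. The two kinds of rays give the contractions $g$ and $h$. For $(c)$, we use the monodromy of $h$ to show that a general fiber of $h$ maps isomorphically onto $S$.

\subsection*{Notations}
\noindent All varieties are complex and projective; our terminology for singularities is that of \cite{kollarmori}. A property holds \emph{in codimension $2$} if it holds outside a closed subset of codimension at least $3$.

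$\Nd(X)$ is the dual space of $\N(X)$, $\equiv$ is numerical equivalence, and $\NE(X)\subset\N(X)$ is the cone of curves. The symbol $\perp$ denotes orthogonals for the intersection pairing. We use the same letter for a curve or a divisor and for its class, and we write $\N(Z)$ for $\N(Z,X)$ when $X$ is understood.

A \emph{contraction} is a surjective morphism with connected fibers onto a normal projective variety. If $R$ is an extremal ray of $\NE(X)$, then $\Lo(R)$ is the union of the curves with class in $R$. When $R$ is divisorial, $\Lo(R)$ is a prime divisor $E_R$ with $E_R\cdot R<0$.

\section{Proof of the main result}
\subsection{Preliminaries}
\noindent In this section $X$ satisfies the assumptions of Theorem \ref{main}. By \cite[Cor.~1.3.2]{BCHM} it is a Mori dream space. Thus $\NE(X)$ is rational polyhedral, nef $\Q$-divisors are semiample, and each face $\tau$ of $\NE(X)$ has a contraction $\ph\colon X\to Y$, with $\ph^*\Nd(Y)=\tau^\perp$. Moreover a Minimal Model Program (MMP) can be run for any divisor, it terminates for any choice of the rays, and the varieties occurring in it are $\Q$-factorial Mori dream spaces \cite[Prop.~1.11]{hukeel}.

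\begin{remark}\label{basic}
The following elementary facts hold on any $\Q$-factorial Mori dream space. Let $D$ be a prime divisor, $R$ an extremal ray with contraction $\sigma$, and $f$ a curve in $R$.
\begin{enumerate}[$(a)$]
\item If $E\neq D$ is a prime divisor, then $\N(D)\subset E^\perp$ if and only if $D\cap E=\emptyset$.
\item If $D\cdot R\leq 0$ and $D$ meets $\Lo(R)$, then $D$ contains a curve of $R$.
\item Assume that $D\cdot R>0$. Then $D$ meets every non-trivial fiber of $\sigma$. Since $\ker\sigma_*=\R f$, every curve $C\subset\Lo(R)$ satisfies $C\equiv\lambda f+\mu C'$, with $\lambda\in\R$, $\mu\geq 0$, and $C'$ a curve in $D\cap\Lo(R)$. Hence
$$\N(\Lo(R))=\R f+\N(D\cap\Lo(R)).$$
If in addition $R\not\subset\N(D)$, then $\sigma$ is finite on $D$, so its fibers have dimension at most $1$.
\end{enumerate}
\end{remark}

The next two lemmas use respectively the absence of small contractions and the condition in codimension $2$.

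\begin{lemma}\label{regular}
Every composition $\ph\colon X\dashrightarrow Y$ of divisorial contractions and flips is a morphism.
\end{lemma}
\begin{proof}
Let $H$ be a general very ample divisor on $Y$, and $M$ its transform in $X$. Then $|M|$ has no fixed component. An extremal ray on which $M$ is negative has its locus in the base locus of $|M|$, so it is small. Therefore $M$ is nef, hence semiample. As $\ph^{-1}$ contracts no divisor, we have $H^0(X,mM)=H^0(Y,mH)$ for all $m\geq 0$, and the morphism defined by a large multiple of $M$ is $\ph$.
\end{proof}

\begin{lemma}\label{slice}
Let $\ph\colon X\to Y$ be a birational contraction, and $B\subset Y$ an irreducible closed subset of dimension $n-2$. Then $\ph^{-1}(b)$ is irreducible for general $b\in B$.
\end{lemma}
\begin{proof}
Let $Y_0\subset Y$ be the intersection of $n-2$ general very ample divisors; it is enough to consider $b\in B\cap Y_0$. The surface $X_0:=\ph^{-1}(Y_0)$ is cut out by general members of a base point free system, and misses the non-canonical locus of $X$. Hence it has Du Val singularities \cite[Lemma 5.17]{kollarmori}. By adjunction, $K_{X_0}$ is negative on the curves contracted by $\ph$.

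On the minimal resolution of $X_0$, the transform of a curve in $\ph^{-1}(b)$ has negative self-intersection and negative canonical degree, so it is a $(-1)$-curve. Suppose that $\ph^{-1}(b)$ is reducible. Being connected, it contains two curves which meet, and their transforms are joined by a chain of $m\geq 0$ curves of self-intersection $-2$. The sum of these $m+2$ curves has self-intersection at least $-2-2m+2(m+1)=0$. This is impossible for a cycle contracted by a birational morphism of surfaces.
\end{proof}

The following statement is the analogue, in our setting, of the construction in \cite[\S 2]{codim}.

\begin{proposition}\label{MMP}
Let $D\subset X$ be a prime divisor with $\delta(D)\geq 2$. There are $s\geq\delta(D)-1$ divisorial extremal rays $R_j=\R_{\geq 0}f_j$ of $\NE(X)$, $j=1,\dotsc,s$, such that:
\begin{enumerate}[$(a)$]
\item $D\cdot R_j>0$ for every $j$;
\item $f_1,\dotsc,f_s$ are linearly independent modulo $\N(D)$;
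\item the divisors $E_j:=E_{R_j}$ are pairwise disjoint.
\end{enumerate}
We can take as $R_1$ any extremal ray $Q$ with $D\cdot Q>0$ and $Q\not\subset\N(D)$.
\end{proposition}
We call $R_1,\dotsc,R_s$ a \emph{system for $D$}.
\begin{proof}
Run an MMP for $-D$, starting from $Q$ if such a ray is given:
$$X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_k.$$
Let $D_i\subset X_i$ be the transform of $D$, $Q_i$ the ray chosen on $X_i$, and $X_i\to Y_i$ its contraction. We have $D_i\cdot Q_i>0$, so $D_i$ is never contracted, and the program ends with a ray $Q_k$ of fiber type.

Say that $i$ is \emph{special} if $Q_i\not\subset\N(D_i,X_i)$. The image of $\N(D_i,X_i)$ in $\N(Y_i)$ has codimension $\delta(D_i)-1$ if $i$ is special, and $\delta(D_i)$ otherwise. For $i<k$ this codimension is $\delta(D_{i+1})$: this is clear for a divisorial contraction, and holds for a flip because the flipped curves are negative on $D_{i+1}$, hence contained in it. For $i=k$ the codimension is zero, because $D_k$ dominates $Y_k$. Therefore at least $\delta(D)-1$ indices $i<k$ are special.

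By Lemma \ref{regular}, the maps $\ph_i\colon X\to X_i$ are morphisms. The center of the $i$-th step, if it is divisorial, or the flipped locus, if it is a flip, is contained in $D_{i+1}$. By induction,
\begin{equation}\label{iso}
\ph_i\text{ is an isomorphism over }X_i\smallsetminus D_i.
\end{equation}
Thus $\ph_{i+1}\circ\ph_i^{-1}$ is regular outside $D_i$. A flip is not regular at any point of the flipping locus. So if the $i$-th step is a flip, then $\Lo(Q_i)\subset D_i$, and $i$ is not special.

Fix a special index $i<k$. Then $X_i\to X_{i+1}$ is divisorial, and its center $B\subset X_{i+1}$ has dimension $n-2$ by Remark \ref{basic}$(c)$. Let $E\subset X$ be the transform of its exceptional divisor. By Lemma \ref{slice}, the fiber $f$ of $\ph_{i+1}$ over a general point of $B$ is an irreducible curve; these curves sweep out $E$, and $\ph_i(f)$ spans $Q_i$. A $\ph_{i+1}$-exceptional prime divisor which meets the general $f$ has image $B$, so it contains $f$, and it coincides with $E$. Hence $f$ is disjoint from every $\ph_i$-exceptional divisor, and the projection formula gives $D\cdot f>0$ and $E\cdot f<0$.

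The face of $\NE(X)$ contracted by $\ph_{i+1}$ contains $f$, so it has an extremal ray $R$ with $E\cdot R<0$. Since $R$ is not small, $\Lo(R)=E$. A curve of $R$ through a general point of $E$ is contracted by $\ph_{i+1}$, so it is one of the curves $f$. Thus $R=\R_{\geq 0}f$ and $E=E_R$.

We number the rays $R_1,\dotsc,R_s$ so obtained in the order of the special indices; $(a)$ holds, and $R_1=Q$ if $Q$ was given. Suppose that $R_j$ comes from the index $i$, and let $l<j$. The divisor $E_l$ is $\ph_i$-exceptional, so $E_l\cdot f_j=0$, and $\ph_i(E_l)\subset D_i$ by \eqref{iso}. Hence $(\ph_i)_*$ sends $\N(D)$ and $f_1,\dotsc,f_{j-1}$ into $\N(D_i,X_i)$, while $(\ph_i)_*f_j\notin\N(D_i,X_i)$. This gives $(b)$.

Finally, if $E_l$ met $E_j$, Remark \ref{basic}$(b)$ and $(c)$ would give $f_j\in\N(E_l)\subset\R f_l+\N(D)$, against $(b)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\noindent We set $\delta:=\delta_X$, and we can assume that $\delta\geq 4$. A system for a divisor of defect $\delta$ then has at least three rays.

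\begin{step}\label{hyperplane}
Let $D$ be a prime divisor with $\delta(D)=\delta$. Let $R_j=\R_{\geq 0}f_j$, $j=1,\dotsc,s$, be $s\geq 3$ divisorial extremal rays with $D\cdot R_j>0$, whose exceptional divisors $E_j$ are pairwise disjoint. Then there is a hyperplane $L\subset\N(D)$ such that for every $j$:
$$L=\N(D\cap E_j)=\N(D)\cap E_j^\perp\quad\text{and}\quad\N(E_j)=\R f_j\oplus L.$$
\end{step}
\begin{proof}
Let $l\neq j$. By Remark \ref{basic}$(a)$, $\N(D)\cap E_l^\perp$ is a hyperplane in $\N(D)$, and it contains $\N(D\cap E_j)$. The definition of $\delta$ and Remark \ref{basic}$(c)$ give
$$\rho_X-\delta\leq\dim\N(E_j)\leq 1+\dim\N(D\cap E_j)\leq\dim\N(D)=\rho_X-\delta.$$
So $\N(E_j)=\R f_j\oplus\N(D\cap E_j)$, and $\N(D\cap E_j)=\N(D)\cap E_l^\perp$ whenever $l\neq j$. As $s\geq 3$, all these hyperplanes coincide.
\end{proof}

We choose a prime divisor of defect $\delta$ and a system for it, and from now on $L$ denotes the resulting subspace; it has codimension $\delta+1$ in $\N(X)$. Call a divisorial extremal ray $R=\R_{\geq 0}f$ \emph{good} if
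$$\N(E_R)=\R f\oplus L\quad\text{and}\quad L\subset E_R^\perp.$$
In this case $\delta(E_R)=\delta$ and $\N(E_R)\cap E_R^\perp=L$. Let $\Rays$ be the set of good rays $R$ such that $E_R\cap E_{R'}=\emptyset$ for some good ray $R'$. The rays of the chosen system belong to $\Rays$.

\begin{step}\label{same}
Let $D$ be a prime divisor with $\delta(D)=\delta$ and $L\subset\N(D)$, disjoint from the exceptional divisor $E$ of some good ray. Then for every system for $D$, the hyperplane given by Step \ref{hyperplane} is $L$, and the rays of the system belong to $\Rays$.
\end{step}
\begin{proof}
Let $R_1,\dotsc,R_s$ be the system and $L'$ its hyperplane. It is enough to show that $L'=L$, so assume the contrary. Since $L'=\N(D)\cap E_j^\perp$, the divisor $E_j$ is not trivial on $L\subset\N(E)$, hence it meets $E$. The curves of $R_j$ meet $D$, so none of them lies in $E$. By Remark \ref{basic}$(b)$, $E\cdot R_j>0$ for every $j$.

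Apply Step \ref{hyperplane} to $E$ and to the same rays. We get a hyperplane $L''$ of $\N(E)$ with
$$L''\subset\N(E_1)\cap\N(E_2)=(\R f_1\oplus L')\cap(\R f_2\oplus L')=L',$$
where we used Proposition \ref{MMP}$(b)$. By dimension $L'=L''\subset\N(E)$. We also have $L'\subset\N(D)\subset E^\perp$. Hence $L'\subset\N(E)\cap E^\perp=L$, a contradiction.
\end{proof}

\begin{step}\label{curves}
Let $R=\R_{\geq 0}f\in\Rays$, set $E:=E_R$, and let $R_1,\dotsc,R_s$ be any system for $E$. Then for every $j$:
$$R_j\in\Rays,\qquad E\cdot R_j>0,\qquad E_j\cdot R>0,\qquad\N(E\cap E_j)=L.$$
Every curve $C\subset E$ satisfies $C\equiv\lambda f+\mu C'$, where $\lambda,\mu\geq 0$ and $C'$ is a curve with class in $L$.
\end{step}
\begin{proof}
Step \ref{same} applies to $D=E$. It gives $R_j\in\Rays$ and $L=\N(E\cap E_j)=\N(E)\cap E_j^\perp$. Thus $E_j\cdot f\neq 0$, and $E_j\cdot f>0$ because the curves of $R$ cover $E$.

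Given an irreducible curve $C\subset E$, choose $j$ with $C\not\subset E_j$. By Remark \ref{basic}$(c)$ we have $C\equiv\lambda f+\mu C'$ with $\mu\geq 0$ and $C'\subset E\cap E_j$. Then $\lambda E_j\cdot f=E_j\cdot C\geq 0$.
\end{proof}

\begin{step}\label{rays}
Every extremal ray $Q$ of $\NE(X)$ belongs to $\Rays$ or is contained in $L$.
\end{step}
\begin{proof}
For $R\in\Rays$ we use the notation of Step \ref{curves}. If $E\cdot Q<0$ for some $R\in\Rays$, a curve of $Q$ lies in $E$, and its class is $\lambda f+\mu C'$ with $\lambda>0$ and $\mu\geq 0$. By extremality $Q=R$.

Suppose that $E\cdot Q>0$ for some $R\in\Rays$. If $Q\subset\N(E)$, then $Q$ is spanned by an element of $-f+L$. It is then negative on the two disjoint divisors $E_1$ and $E_2$, which is impossible. So $Q\not\subset\N(E)$, and $Q$ is part of a system for $E$. By Step \ref{curves}, $Q\in\Rays$.

Assume finally that $E_R\cdot Q=0$ for every $R\in\Rays$. If $\Lo(Q)$ meets some $E_R$, then $Q\subset\N(E_R)\cap E_R^\perp=L$. We exclude the remaining case, where $\Lo(Q)$ is disjoint from all the $E_R$. Then $Q$ is not of fiber type, and it is not small, so $D:=\Lo(Q)$ is a prime divisor.

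The classes $E,E_1,\dotsc,E_s$ are linearly independent. Indeed, intersecting a relation $aE+\sum_j a_jE_j\equiv 0$ with $f_j$ shows that each $a_j$ is a positive multiple of $a$, and a non-zero effective divisor is not numerically trivial. Their common orthogonal has codimension $s+1\geq\delta$, and contains both $\N(D)$ and $L$. Since $\delta(D)\leq\delta$, it equals $\N(D)$. So $\delta(D)=\delta$ and $L\subset\N(D)$. By Step \ref{same} some ray of $\Rays$ is positive on $D$, and its exceptional divisor meets $D$, a contradiction.
\end{proof}

\begin{step}\label{nef}
In the setting of Step \ref{curves}, for every $j$ there are positive rational numbers $a,b$ such that $aE+bE_j$ is nef.
\end{step}
\begin{proof}
Consider the positive numbers
$$\alpha:=-E\cdot f,\quad\alpha':=-E_j\cdot f_j,\quad\beta:=E_j\cdot f,\quad\beta':=E\cdot f_j.$$
If $\beta\beta'\geq\alpha\alpha'$, the divisor $\beta E+\alpha E_j$ is trivial on $L$, and non-negative on $f$ and $f_j$. By the last assertion of Step \ref{curves}, applied to $R$ and to $R_j$, it is non-negative on every curve in its support. So it is nef.

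Suppose that $\beta\beta'<\alpha\alpha'$, and let $H$ be an ample divisor. Set
$$P:=H+\frac{\alpha'H\cdot f+\beta H\cdot f_j}{\alpha\alpha'-\beta\beta'}\,E+\frac{\beta'H\cdot f+\alpha H\cdot f_j}{\alpha\alpha'-\beta\beta'}\,E_j.$$
Then $P$ is big, $P\cdot f=P\cdot f_j=0$, and $P$ agrees with $H$ on $L$. As before, Step \ref{curves} shows that $P$ is nef. It defines a birational contraction $\ph$ which contracts $R$ and $R_j$, and is finite on $E\cap E_j$. The image of a component of $E\cap E_j$ has dimension $n-2$, and every fiber of $\ph$ over it contains both a curve of $R$ and a curve of $R_j$. This contradicts Lemma \ref{slice}.
\end{proof}

\begin{step}\label{g}
There is a contraction $g\colon X\to S$ onto a surface with $\ker g_*=L$. In particular $\rho_S=\delta+1$.
\end{step}
\begin{proof}
Let $R\in\Rays$, with the notation of Step \ref{curves}. We have $E_1\cdot R>0$. Moreover $f\notin\N(E_1)=\R f_1\oplus L$, because $f\notin L$ and $f_1\notin\R f\oplus L$. So $R$ is part of a system for $E_1$; let $R'$ be another ray of this system. By Step \ref{nef} there is a nef divisor $M_R=aE_1+bE_{R'}$ with $a,b>0$. It is trivial on $L$, and it is positive on $R$ because $E_{R'}\cap E=\emptyset$.

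Set $M:=\sum_{R\in\Rays}M_R$, and let $g\colon X\to S$ be the associated contraction. By Step \ref{rays}, the extremal rays contracted by $g$ lie in $L$, so $\ker g_*\subset L$. Conversely $L$ is spanned by classes of curves, on which $M$ vanishes. Hence $\ker g_*=L$.

We claim that for every $R\in\Rays$ we have, numerically,
\begin{equation}\label{square}
N\cdot N'\cdot E_R=0\qquad\text{for all }N,N'\in L^\perp.
\end{equation}
Indeed, with $E=E_R$ and $t:=(N\cdot f)/(E_1\cdot f)$, the class $N-tE_1$ is numerically trivial on $E$. So $N\cdot N'\cdot E=tN'\cdot E_1\cdot E$, which vanishes because $N'$ is numerically trivial on $E\cap E_1$.

Since $M$ is a combination of the divisors $E_R$, \eqref{square} gives $M^3\equiv 0$, so $\dim S\leq 2$. As $\rho_S=\delta+1>1$, $S$ is a surface.
\end{proof}

\begin{step}\label{h}
The rays of $\Rays$ span a face of $\NE(X)$. If $h\colon X\to T$ is its contraction, then $\dim T=n-2$, the morphism $(g,h)\colon X\to S\times T$ is finite, and
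$$\Nd(X)=g^*\Nd(S)\oplus h^*\Nd(T).$$
\end{step}
\begin{proof}
Let $H$ be an ample divisor on $X$, and $G$ a general fiber of $g$. For $N,B\in\Nd(S)$ we have
$$(H+g^*N)^{n-1}\cdot g^*B=H^{n-1}\cdot g^*B+(n-1)(H^{n-2}\cdot G)(N\cdot B).$$
The intersection form on $\Nd(S)$ is non-degenerate. So there is a rational class $N$ such that $F:=H+g^*N$ satisfies
\begin{equation}\label{normalized}
F^{n-1}\cdot B=0\qquad\text{for all }B\in g^*\Nd(S)=L^\perp.
\end{equation}

Let $R\in\Rays$, with the notation of Step \ref{curves}, and set $t:=(F\cdot f)/(E_1\cdot f)$. The class $F-tE_1$ is a pullback under the contraction of $R$, which maps $E$ to a variety of dimension at most $n-2$. Using \eqref{square} and \eqref{normalized} we get
$$0=(F-tE_1)^{n-1}\cdot E=-(n-1)\,t\,F^{n-2}\cdot E_1\cdot E.$$
Now $F\equiv H$ on $E\cap E_1$, so $F^{n-2}\cdot E_1\cdot E>0$, and $t=0$.

Thus $F$ vanishes on the rays of $\Rays$, and it is positive on the extremal rays contained in $L$. By Step \ref{rays}, $F$ is nef and supports the face spanned by $\Rays$. Every ample class $H=F-g^*N$ lies in $h^*\Nd(T)+g^*\Nd(S)$, and a class in both summands vanishes on all extremal rays. This gives the direct sum.

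The divisor $F+M$ is ample, so $(g,h)$ is finite and $\dim T\geq n-2$. By \eqref{normalized} we have $F^{n-1}\cdot M=0$. If $\dim T=n-1$, a general fiber of $h$ would then be a curve contracted by $g$, which is impossible. If $\dim T=n$, then $F-\varepsilon H$ is $\Q$-effective for some $\varepsilon>0$; as $F$, $H$ and $M$ are nef, we would get $F^{n-1}\cdot M\geq\varepsilon^{n-1}H^{n-1}\cdot M>0$. So $\dim T=n-2$.
\end{proof}

Steps \ref{g} and \ref{h} prove $(b)$. Let $\Phi$ be a general fiber of $h$. The restriction $\pi:=g_{|\Phi}\colon\Phi\to S$ is finite and surjective, of the same degree as $(g,h)$.

\begin{step}\label{bound}
We have $\delta\leq 8$.
\end{step}
\begin{proof}
The non-canonical locus of $X$ has dimension at most $n-3$, so it does not dominate $T$. Hence $\Phi$ is a del Pezzo surface with Du Val singularities, and $\delta+1=\rho_S\leq\rho_\Phi\leq 9$.
\end{proof}

It remains to prove $(c)$. We now assume that $\delta\geq 5$ and that $X$ is smooth in codimension $2$. Then $\Phi$ is a smooth del Pezzo surface, and $V:=\pi^*\Nd(S)\subset\Nd(\Phi)$ has dimension at least $6$. Write $\rho_\Phi=k+1$, so that $5\leq k\leq 8$.

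\begin{step}\label{weyl}
We can write $\Phi$ as the blow-up of $k$ points $x_1,\dotsc,x_k\in\pr^2$, with exceptional curves $e_1,\dotsc,e_k$, in such a way that the following holds. There is a partition of $\{1,\dotsc,k\}$ into at least five blocks, among which $\{1\}$ and $\{2\}$, such that $V$ is spanned by the pullback $\eta$ of a line and by the sums of the $e_i$ over the blocks.
\end{step}
\begin{proof}
By Step \ref{h}, $V$ is the image of $\Nd(X)$ in $\Nd(\Phi)$. The monodromy group of $h$ acts on $\Pic(\Phi)$ through the Weyl group $W$ of $\Phi$, and it fixes $V$ pointwise. Conversely, a multiple of an invariant class is the class of a divisor on the generic fiber of $h$, whose closure in $X$ is $\Q$-Cartier. Thus $V$ is the fixed space of a subgroup of $W$. It is therefore the fixed space of its own pointwise stabilizer $W_0\subset W$.

The group $W_0$ is a parabolic subgroup \cite[\S 1.12]{humphreys}, of rank $k+1-\dim V\leq k-5$. So it is trivial for $k=5$, and it has rank at most $1$, $2$, $3$ in $W(E_6)$, $W(E_7)$, $W(E_8)$ respectively. In these ranks a parabolic subgroup is determined up to conjugacy by its type \cite[\S 2.3 and App.~A]{geckpfeiffer}. The possible non-trivial types are $A_1$; $2A_1$, $A_2$; and $3A_1$, $A_2+A_1$, $A_3$. For the relevant values of $k$, each of them is the type of a Young subgroup of the symmetric group $\mathfrak{S}_k\subset W$.

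Since $W$ permutes the presentations of $\Phi$ as a blow-up of $k$ ordered points of $\pr^2$, we can choose one in which $W_0$ is a Young subgroup. Its fixed space has the stated form, with $\dim V-1\geq 5$ blocks. As $k\leq 8$, at least two blocks are singletons.
\end{proof}

\begin{step}\label{galois}
The morphism $\pi$ is a Galois cover, whose group is a subgroup of $(\Z/2\Z)^2$.
\end{step}
\begin{proof}
For $i=1,2$ let $u_i\colon\Phi\to\pr^1$ be the conic bundle given by the projection from $x_i$. It has $k-1\leq 7$ singular fibers. The class $\eta-e_i$ of a fiber lies in $V$, so it is the pullback of a nef rational class on $S$, which is semiample because its pullback to $X$ is. We get a contraction $p_i\colon S\to\pr^1$ and a finite map $v_i\colon\pr^1\to\pr^1$ with $p_i\circ\pi=v_i\circ u_i$.

The preimage in $\Phi$ of a fiber of $p_i$ is a disjoint union of fibers of $u_i$. Each of these maps onto the given fiber of $p_i$, because the latter is connected, and $\pi$ is finite and open. So a reducible fiber of $p_i$ has two components, and all the fibers of $u_i$ over it are singular. Since $\rho_S\geq 6$, $p_i$ has at least four reducible fibers. Thus there are four points of $\pr^1$ with at most seven preimages in total under $v_i$. The Riemann--Hurwitz formula gives
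$$2\deg v_i-2\geq 4\deg v_i-7,$$
that is $\deg v_i\leq 2$.

We have $\C(\Phi)=\C(u_1,u_2)$. This field is Galois over $\C(v_1(u_1),v_2(u_2))$, with group contained in $(\Z/2\Z)^2$, and $\C(S)$ is an intermediate field.
\end{proof}

\begin{step}\label{degree}
The morphism $\pi$ has degree $1$.
\end{step}
\begin{proof}
Otherwise, by Step \ref{galois}, there is a non-trivial involution of $\Phi$ over $S$. It acts trivially on $V$. So it comes from a linear involution $\iota$ of $\pr^2$ which permutes the points $x_i$ and preserves each block. Let $a$ be the number of fixed points, and $b$ the number of exchanged pairs, among the $x_i$. Then $a+b\geq 5$.

In suitable coordinates $\iota(x:y:z)=(x:y:-z)$, with fixed locus the line $z=0$ and the point $o=(0:0:1)$. No three of the $x_i$ are collinear, so $a\leq 3$, and $b>0$. An exchanged pair is collinear with $o$, hence $o$ is not one of the $x_i$. Thus $a\leq 2$ and $b\geq 3$.

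The $\iota$-invariant quadratic forms $cz^2+q(x,y)$ form a space of dimension $4$. So one of these conics contains three exchanged pairs, namely six of the points $x_i$. This is impossible, since $\Phi$ is a del Pezzo surface.
\end{proof}

By Step \ref{degree}, $(g,h)$ is a finite birational morphism onto the normal variety $S\times T$. Hence it is an isomorphism, and $S\cong\Phi$. The proof of Theorem \ref{main} is complete.

\begin{proof}[Proof of Cor.~\ref{dim3}]
We can assume that $\rho_X\geq 3$. Let $\sigma\colon X\to Y$ be the contraction of an extremal ray; it is divisorial, or $Y$ is a surface. In both cases there is a prime divisor $D\subset X$ with $\dim\sigma(D)\leq 1$. Then $\dim\N(D)\leq 2$, so that $\delta_X\geq\rho_X-2$. All the statements now follow from Theorem \ref{main}; the curve $T$ is $\pr^1$ because $h^1(X,\ol_X)=0$.
\end{proof}

\section{The examples}
\subsection{Example \ref{e1}}\label{first}
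\noindent Let $q(x,y)$ and $r(x,y)$ be general forms of degrees $2$ and $4$, and consider
$$\Phi:=\{w^2=z^4+q(x,y)z^2+r(x,y)\}\subset\pr(1,1,1,2).$$
The involution $\iota(x:y:z:w)=(x:y:-z:-w)$ fixes only the four points of $\Phi$ with $z=w=0$. By the Lefschetz fixed point formula, its trace on $H^2(\Phi,\R)\cong\R^8$ is $2$, so the invariant subspace has dimension $5$.

Let $X$ be the quotient of $\Phi\times\pr^1$ by the product of $\iota$ with a non-trivial involution of $\pr^1$. It is a $\Q$-factorial Fano $3$-fold with $\rho_X=6$ and $(-K_X)^3=6$, and its singularities are eight points of type $\frac12(1,1,1)$. Having isolated singular points, it is not a product.

A movable divisor on $X$ pulls back to a movable divisor on $\Phi\times\pr^1$, and this is nef by the K\"unneth formula. So $X$ is without small contractions. The proof of Corollary \ref{dim3} gives $\delta_X\geq 4$, and $\delta_X=4$ by Theorem \ref{main}$(c)$.

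\subsection{Example \ref{e2}}\label{second}
\noindent Write $\Phi$ as the blow-up of five points of $\pr^2$, so that $\ell\sim 2\eta-e_1-\cdots-e_5$, with the notation of Step \ref{weyl}. Let $\beta\colon X_1\to\Phi\times\pr^1$ be the blow-up of $\ell\times\{0\}$, and $G\cong\Phi$ the transform of $\Phi\times\{0\}$. Then $\rho_{X_1}=8$ and $G_{|G}\sim-\ell$.

\begin{lemma}\label{weak}
The divisor $-K_{X_1}$ is nef and big. The only irreducible curves of anticanonical degree zero are $e_1,\dotsc,e_5\subset G$, and they have normal bundle $\ol_{\pr^1}(-1)^{\oplus 2}$.
\end{lemma}
\begin{proof}
We have $-K_{X_1}\sim\beta^*A+G$, where $A$ is the ample divisor corresponding to $\ol_\Phi(-K_\Phi)\boxtimes\ol_{\pr^1}(1)$. So $-K_{X_1}$ is big, and it is positive on every curve which is neither contained in $G$ nor contracted by $\beta$. It has degree $1$ on the curves contracted by $\beta$. Its restriction to $G$ is $-K_\Phi-\ell\sim\eta$, which is nef and vanishes only on the $e_i$. Finally $e_i$ is a $(-1)$-curve in $G$, and $G\cdot e_i=-1$.
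\end{proof}

The anticanonical morphism of $X_1$ contracts exactly the five disjoint curves $e_i$, and $-G$ is relatively ample. Let $X_1\dashrightarrow X_2$ be the corresponding flop. Then $X_2$ is smooth and projective, $-K_{X_2}$ is nef and big, and it vanishes only on the five flopped curves. The transform $\Pi$ of $G$ is obtained by blowing down the $e_i$, and it is positive on the flopped curves. Thus $\Pi\cong\pr^2$ and $(-K_{X_2})_{|\Pi}\cong\ol_{\pr^2}(1)$. By adjunction, $\Pi$ has normal bundle $\ol_{\pr^2}(-2)$.

\begin{lemma}\label{e2fano}
There is an elementary contraction $\sigma\colon X_2\to X$ which sends $\Pi$ to a point of type $\frac12(1,1,1)$. The variety $X$ is a $\Q$-factorial terminal Fano $3$-fold with $\rho_X=7$ and $(-K_X)^3=41/2$.
\end{lemma}
\begin{proof}
The divisor $-2K_{X_2}+\Pi$ is trivial on $\Pi$. On a curve not contained in $\Pi$, both summands are non-negative, and at least one is positive. So this divisor is nef, and supports the $K$-negative extremal ray spanned by the lines of $\Pi$. Its contraction $\sigma$ sends $\Pi$ to the vertex of the cone over the Veronese surface, and $X$ is $\Q$-factorial with $\rho_X=7$. Since $\sigma^*(-2K_X)=-2K_{X_2}+\Pi$, the divisor $-K_X$ is ample.

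The anticanonical degree of $\Phi\times\pr^1$ is $24$. It decreases by $4$ under $\beta$, is unchanged by the flop, and increases by $1/2$ under $\sigma$.
\end{proof}

The $3$-fold $X$ has exactly one singular point, so it is not a product. By Corollary \ref{dim3}$(ii)$, it has a small contraction.

\begin{thebibliography}{BCHM10}

\bibitem[Bay94]{bayle}
L.~Bayle, \emph{Classification des vari\'et\'es complexes projectives de dimension trois dont une section hyperplane g\'en\'erale est une surface d'Enriques}, J.\ Reine Angew.\ Math.\ \textbf{449} (1994), 9--63.

\bibitem[BCHM10]{BCHM}
C.~Birkar, P.~Cascini, C.~D. Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J.\ Amer.\ Math.\ Soc.\ \textbf{23} (2010), 405--468.

\bibitem[Cas12]{codim}
C.~Casagrande, \emph{On the Picard number of divisors in Fano manifolds}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ \textbf{45} (2012), 363--403.

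\bibitem[Cas23]{survey}
C.~Casagrande, \emph{The Lefschetz defect of Fano varieties}, Rend.\ Circ.\ Mat.\ Palermo (2) \textbf{72} (2023); arXiv:2207.01240.

\bibitem[DN14]{gloria}
G.~Della~Noce, \emph{On the Picard number of singular Fano varieties}, Int.\ Math.\ Res.\ Not.\ \textbf{2014} (2014); arXiv:1202.1154.

\bibitem[GP00]{geckpfeiffer}
M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem[HK00]{hukeel}
Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math.\ J.\ \textbf{48} (2000), 331--348.

\bibitem[Hum90]{humphreys}
J.~E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem[KM98]{kollarmori}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[MM81]{morimukai}
S.~Mori and S.~Mukai, \emph{Classification of Fano $3$-folds with $b_2\geq 2$}, Manuscripta Math.\ \textbf{36} (1981), 147--162; Erratum: \textbf{110} (2003), 407.

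\bibitem[Nik94]{nikulin}
V.~V. Nikulin, \emph{On the Picard number of Fano 3-folds with terminal singularities}, J.\ Math.\ Kyoto Univ.\ \textbf{34} (1994); arXiv:alg-geom/9311007.

\bibitem[San95]{sano}
T.~Sano, \emph{On classifications of non-Gorenstein $\Q$-Fano $3$-folds of Fano index $1$}, J.\ Math.\ Soc.\ Japan \textbf{47} (1995), 369--380.

\end{thebibliography}

\end{document}
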